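\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\bbZ{\mathbb{Z}}
\def\bbP{\mathbb{P}}
\def\bbE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cW{\mathcal{W}}
\def\pth{p_{\rm th}}

\begin{document}

\title{The Threshold of Kitaev's $\mathbb{Z}_d$ Codes at Large $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the optimal threshold of the $\bbZ_d$ toric code under generalized bit-flip noise is $\frac12-\Theta(1/\log d)$. It therefore has the same limit as the hashing bound, and approaches it at the same rate up to a constant factor. The lower bound is attained by a renormalization group decoder whose cost is sublinear in $d$ and nearly linear in the number of qudits. The upper bound holds for every decoder.
\end{abstract}

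\maketitle

Kitaev's toric code \cite{K03} can be built from qudits of any dimension $d$, and its tolerance to noise appears to improve with $d$. Duclos-Cianci and Poulin \cite{DP13} extended their renormalization group (RG) decoder to these codes, at a cost of $d^7$ operations per cell. For $2\le d\le6$ they found numerical thresholds close to $0.81\,p_H(d)$, where $p_H(d)$ is the qudit hashing bound, and they asked for a theoretical account of this agreement. Since $p_H(d)\to\frac12$, their fit extrapolates to about $0.405$.

Later decoders reach much larger dimensions \cite{ABCB,HLW}. The clustering decoder of \cite{ABCB} saturates near $0.18$, and reaches about $0.30$ if small neutral sets are removed first. For the optimal threshold $\pth(d)$, Monte Carlo estimates \cite{AWK} and duality considerations \cite{NN,Eng} point to values near $p_H(d)$. A recent analytical estimate \cite{MT} is limited to $d\le4$ for this noise. The code is degenerate, so $p_H$ is not known to bound $\pth$ on either side. The rigorous results we know of are the percolation upper bound $\frac12$ (see \cite{SBD,AMMSS}) and lower bounds from contour counting or sparsity \cite{DKLP,BH,Bao}, which stay far below $\frac12$.

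Here we prove that, for all large $d$,
\begin{equation}
\frac12-\frac{C}{\ln d}\;\le\;\pth(d)\;\le\;\frac12-\frac{c}{\ln d},
\label{eq:main}
\end{equation}
with absolute constants $c,C>0$, and that an efficient decoder achieves the left side. Both bounds come from one comparison. At error rate $\frac12-\varepsilon$, neighbouring large clusters of errors touch in about $1/\varepsilon$ places, and telling them apart takes about that many bits. A test of charge neutrality supplies $\log_2d$ bits.

We begin by describing the code in terms of flows, and then relate its decoding to near-critical percolation. The decoder is defined next. We then prove the two bounds, compare them with the hashing bound, and end with open questions.

\section{$\bbZ_d$ toric code and flows}

We work on the $L\times L$ periodic square lattice whose vertices are the plaquettes of the code. Each edge carries a qudit and is oriented north or east. The integer $d$ need not be prime. Distances and diameters are measured in the maximum norm, $\Lambda_r(z)$ is the box of radius $r$ around $z$, and radii are rounded to integers.

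With $X|g\rangle=|g+1\rangle$, an error $\prod_eX_e^{x_e}$ is a \emph{flow} $x=(x_e)$ with values in $\bbZ_d$. The syndrome is the list of \emph{charges} $(\partial x)_v$, the net flow into each vertex $v$. A vertex with nonzero charge is a \emph{defect}. A set of vertices is \emph{neutral} if its charges sum to zero.

A flow with $\partial x=0$ is a \emph{cycle}. Let $h(x)\in\bbZ_d^2$ record the total flow through a fixed vertical cut and a fixed horizontal cut of the torus. The $X$-type stabilizers are the cycles with $h=0$, which we call \emph{trivial}. Any cycle supported in a box of side less than $L$ is trivial. A decoder sees $\partial x$ and returns a flow $y$. It succeeds if $x-y$ is a trivial cycle.

\section{Decoding and percolation}

The noise is that of \cite{DP13}: the $x_e$ are independent, zero with probability $1-p$, and otherwise uniform on the nonzero values. We define $\pth(d)$ as the supremum of the $p\le1-1/d$ at which some decoder fails with probability tending to zero as $L\to\infty$.

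Put $q=pd/(d-1)$. The same noise is obtained by declaring each edge \emph{open} with probability $q$, and taking $x_e$ uniform on $\bbZ_d$ for open edges and zero for the others. The set $\omega$ of open edges is a bond percolation, hidden from the decoder. Its connected components are called \emph{clusters}. Given $\omega$, a union of clusters is always neutral. Any other set has an open edge leaving it, so it is neutral with probability exactly $1/d$.

We write $f\lesssim g$ if $f/g$ is at most an absolute constant, and $f\asymp g$ if also $g\lesssim f$. Subscripts show any other dependence of the constant. All percolation estimates below concern boxes much smaller than $L$, so they can be made in the plane.

Let $\cA_z(r,s)$ be the event that the configuration restricted to the annulus $\{v:r\le|v-z|\le s\}$ has two distinct clusters that each meet both boundaries. This is the alternating four-arm event. We take it to be certain if $s\le r$. It implies the corresponding event in every concentric sub-annulus. Let $\pi(r,s)$ be its probability at $q=\frac12$, and set
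\[
N(s)=s^2\pi(1,s).
\]
We use three classical facts about bond percolation on $\bbZ^2$, from the Russo--Seymour--Welsh theory and Kesten's near-critical theory \cite{Kes}; see also \cite{Gri,Nol,GPS10,DMT}. Here $\xi=\xi(q)\ge1$ is the correlation length and $q<\frac12$.

\begin{itemize}
\item[(P1)] There is $\beta>0$ such that, for $1\le r\le n\le s$, we have $\pi(r,n)\pi(n,s)\asymp\pi(r,s)\gtrsim(r/s)^{2-\beta}$.
\item[(P2)] $(\frac12-q)N(\xi)\asymp1$, and $\bbP_q[\cA_z(r,s)]\lesssim\pi(r,s)$ for $s\le\xi$.
\item[(P3)] An open path joins $\Lambda_r$ to the boundary of $\Lambda_{2r}$ with probability at most $\min\{1-c,\,Ce^{-cr/\xi}\}$.
\end{itemize}

By (P1), changing a radius by a bounded factor changes $\pi$ by a bounded factor, and
\begin{equation}
(s/r)^\beta\lesssim\frac{N(s)}{N(r)}\asymp(s/r)^2\pi(r,s)\le(s/r)^2.
\label{eq:N}
\end{equation}
In particular, a sum of $N$ or of $1/N$ over powers of two is comparable to its largest term. Moreover,
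\begin{equation}
\bbP_q[\cA_z(r,s)]\lesssim\pi(r,s)\quad\text{for all $r,s$ and $q<\tfrac12$.}
\label{eq:arm}
\end{equation}
To see this, let $n=\max(r,\xi)$. The case $s<4n$ follows from (P1) and (P2). Otherwise the event requires $\cA_z(r,n)$ and an independent crossing from radius $s/2$ to $s$. By (P3) that crossing has probability $\lesssim(n/s)^2\lesssim\pi(n,s)$.

We need two further estimates. Both are of known types, and we prove them in the form we use. The first is a moment bound like those for cluster volumes in \cite{Ngu}.

\begin{lemma}\label{lem:mom}
Let $\rho\le r$ be powers of two and $q<\frac12$. Let $Z$ be a set of diameter at most $32r$ with at most $16$ points in any box of radius $\rho$. The number $Y$ of $z\in Z$ for which $\cA_z(\rho,r)$ occurs satisfies $\bbE Y^k\lesssim_k(N(r)/N(\rho))^k$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_k\in Z$. Let $\Delta_a$ be the distance from $z_a$ to the earlier points, with $\Delta_1=\infty$. Call a power of two $s\in[\rho,r]$ \emph{quiet} if no distance between the points lies in $[s/8,8s]$. All but $O(k^2)$ of these scales are quiet. For each maximal run $s,2s,\dots,s'$ of quiet scales, draw the annulus with radii $s,s'$ around every $z_a$ with $\Delta_a>8s'$.

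Annuli of the same run are disjoint. If a higher run goes from $n\ge4s'$ to $n'$, any two centres are closer than $n/8$ or farther than $8n'$, so annuli of different runs are also disjoint. The annuli around $z_a$ cover all but $O(k^2)$ of the scales between $\rho$ and $\min(\Delta_a,r)$. Independence, Eq.~\eqref{eq:arm} and (P1) give
\[
\bbP\Big[\bigcap_a\cA_{z_a}(\rho,r)\Big]\lesssim_k\prod_a\pi\big(\rho,\min(\Delta_a,r)\big).
\]
Sum over $z_k$, then $z_{k-1}$, and so on. Each sum is $\lesssim_k\sum_s(s/\rho)^2\pi(\rho,s)$, with $s$ running over the powers of two in $[\rho,r]$. By Eq.~\eqref{eq:N} this is $\lesssim_kN(r)/N(\rho)$.
\end{proof}

The second is the stability lemma of Garban, Pete and Schramm \cite[Lemma 8.4]{GPS18}, whose proof we adapt. Independently of $\omega$ and of each other, \emph{mark} the vertices with probabilities at most $t$. Let $\cW_z(r,s)$ be the event that $\cA_z(r,s)$ can be made to hold by changing only edges with a marked endpoint. It depends only on the edges and marks in the annulus.

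\begin{lemma}\label{lem:stab}
If $q<\frac12$ and $tN(R)\le\lambda$, then $\bbP[\cW_z(r,s)]\lesssim_\lambda\pi(r,s)$ for all $s\le R$.
\end{lemma}

\begin{proof}
Let $w(r,s)=\max_z\bbP[\cW_z(r,s)]$. Shrinking the annulus by a factor depending on $\lambda$, we may assume that $r,s$ are powers of two and that $tN(s)$ is below a small absolute constant.

Suppose $\cW_z(r,s)$ holds but $\omega\notin\cA_z(2r,s/2)$. Take a modified configuration in $\cA_z(r,s)$, and reset the edges of the smaller annulus to their values in $\omega$, one at a time. Some edge destroys $\cA_z(r,s)$. When that edge is closed, its endpoints lie in distinct clusters of the large annulus, and both clusters meet its boundary. Let $v$ be its marked endpoint, and let $n$ be the power of two with $n\le|v-z|<2n$. Then $\cW_v(1,n/4)$, $\cW_z(r,n/2)$ and $\cW_z(4n,s)$ all hold. These events and the mark of $v$ are independent. With Eq.~\eqref{eq:arm}, we obtain
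\begin{multline*}
w(r,s)\le C_1\pi(r,s)\\
+C_1t\sum_{n}n^2\,w(1,\tfrac n4)\,w(r,\tfrac n2)\,w(4n,s),
\end{multline*}
where $n$ runs over the powers of two in $[2r,s/2]$ and $C_1\ge1$ is absolute.

We prove $w\le2C_1\pi$ by induction on $s$ and, for fixed $s$, on decreasing $r$. The hypothesis applies to all three factors. By (P1) and Eq.~\eqref{eq:N}, the second line is then $\lesssim tN(s)\pi(r,s)$. This is at most $C_1\pi(r,s)$ when $tN(s)$ is small.
\end{proof}

\section{An RG decoder for large $d$}

Over a large alphabet a check is rarely satisfied by accident. This idea underlies verification decoding \cite{LM} and the initialization step of \cite{ABCB}. It lets us recognize clusters by their neutrality, provided we test far fewer than $d$ sets in each region. To keep the list short, we remove small clusters first, and describe a larger cluster only by the places where it touches what is left.

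The decoder has two parameters, an integer budget $B$ and a length $R=2^J$. Identify the vertices with $\{0,\dots,L-1\}^2$. A \emph{square of level $i$} is a square of the dyadic grid of side $2^i$, intersected with this set.

\emph{Stage 1.} Let $V_0$ be the set of all vertices, and proceed through levels $j=0,\dots,J$. The \emph{rim} of a set $S\subset V_j$ consists of the vertices of $V_j\setminus S$ adjacent to $S$. The \emph{cost} of $S$ is the total number of squares of levels $0,\dots,j$ that meet its rim. We call $S$ a \emph{candidate} if it is connected in the lattice, has diameter less than $2^j$, and has cost at most $B$.

Each $v\in V_j$ that lies in a neutral candidate chooses a smallest such candidate. It sends its charge along a shortest path to the first vertex of that candidate, in a fixed ordering of the vertices. The vertices of $V_j$ that lie in no neutral candidate form $V_{j+1}$. All tests in this stage use the measured charges; the transfers are applied at the end.

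\emph{Stage 2.} Put $\ell_k=20R\cdot100^k$. For each $k=0,1,\dots$ with $100\ell_k\le L$, tile the torus by rectangles with sides between $\ell_k$ and $2\ell_k$, and visit them in turn. If the rectangle contains a defect, pick one, say $u$. If $\Lambda_{4\ell_k}(u)$ is neutral, annihilate all its defects by a flow inside that box. This stage is a variant of the Bravyi--Haah decoder \cite{BH}.

At any level, a given vertex $v$ lies in at most
\begin{equation}
2^{4B+16}
\label{eq:count}
\end{equation}
candidates. Indeed, a candidate is the component of $v$ in $V_j$ minus the rim, so the rim determines it. The rim lies in $\Lambda_{2^j}(v)$, which meets at most $16$ squares of level $j$. It is specified by saying which of these it meets, and then giving four bits for each square that it meets, one per subsquare.

Running through these bit strings and testing each resulting set takes $O(16^BR^2L^2)$ operations in total. Stage 2 takes $O(L^2)$ operations per round. Here an addition in $\bbZ_d$ counts as one operation.

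\section{Threshold results}

\begin{theorem}\label{thm}
There are absolute constants $c,C,d_0>0$ such that the following hold for all $d\ge d_0$.

(a) If $p\le\frac12-C/\ln d$, the RG decoder with suitable parameters uses $O(d^{5/8}L^2+L^2\log L)$ operations, and fails with probability at most $\exp(-L^{1/7})$ for all large $L$.

(b) If $\frac12-c/\ln d\le p\le1-1/d$, every decoder succeeds with probability at most $d^{-2}+o(1)$ as $L\to\infty$ through even values.

In particular, Eq.~\eqref{eq:main} holds.
\end{theorem}

The value $d^{-2}$ is that of a random guess. In both proofs we tile the torus by rectangular \emph{blocks} with sides between $R$ and $2R$. Each block has a centre within distance $R$ of all its vertices.

\subsection{Lower bound}

We prove a more flexible statement. Part (a) follows by taking $B=\lfloor\frac18\log_2d\rfloor$, since $q-p\le1/d$.

\begin{proposition}\label{prop}
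There are absolute constants $B_0,C_0$ such that every integer $B\ge B_0$ admits a choice of $R$ with the following property. If $d\ge2^{8B}$ and $q\le\frac12-C_0/B$, the decoder uses $O(32^BL^2+L^2\log L)$ operations and fails with probability at most $\exp(-L^{1/7})$ for $L\ge L_0(B)$.
\end{proposition}

Let $R$ be the least power of two above $K\xi(\frac12-C_0/B)$, where $K$ is a large constant. By (P2) and Eq.~\eqref{eq:N},
\begin{equation}
R^\beta\lesssim N(R)\lesssim K^2B/C_0.
\label{eq:R}
\end{equation}
Thus $R$ is polynomial in $B$, which gives the operation count.

To analyse Stage 1 we compare it with an ideal run. Put $V_0^*=V_0$, and for $j\ge1$ let $V_j^*$ be the union of the clusters of diameter at least $2^{j-1}$. An \emph{ideal candidate} is a candidate defined with $V_j^*$ in place of $V_j$. Ideal candidates depend only on $\omega$. Call a vertex $v$ \emph{faulty} in any of these cases:
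\begin{itemize}
\item[(F1)] its cluster has diameter at least $R$;
\item[(F2)] its cluster lies in $V_j^*\setminus V_{j+1}^*$ for some $j\le J$, but is not an ideal candidate at level $j$;
\item[(F3)] at some level $j\le J$, it lies in a neutral ideal candidate that is not a union of clusters.
\end{itemize}
Whether $v$ is faulty depends only on the edges in $\Lambda_{3R}(v)$. Call a block centre $b$ \emph{bad} if $\Lambda_{4R}(b)$ contains a faulty vertex. This depends only on the edges in $\Lambda_{7R}(b)$.

\begin{lemma}\label{lem:bad}
For every $\delta>0$ one can choose $K$, then $C_0$, then $B_0$, so that each centre is bad with probability at most $\delta$.
\end{lemma}

\begin{proof}
Cover $\Lambda_{4R}(b)$ by $O(1)$ boxes of radius $R/8$. By (P3) and monotonicity in $q$, a fault (F1) has probability $\lesssim e^{-cK}$.

For (F2) at level $j$, put $r=2^j$. Let $T$ be the set of vertices of $V_j^*$ adjacent to a vertex of $V_j^*$ in another cluster. The rim of any cluster in $V_j^*$ lies in $T$. Cover $\Lambda_{4R}(b)$ by $O(R^2/r^2)$ boxes of radius $r$, and double their radii. For one doubled box, let $Y_i$ count the squares of level $i$ that meet $T$ inside it. A fault (F2) forces $\sum_{i\le j}Y_i>B$ for one of these boxes.

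If $i<j-2$, a counted square with corner $z$ has two distinct clusters of diameter at least $r/2$ within distance $2^i$ of $z$. Hence $\cA_z(2^i,r/4)$ holds. If $i\ge j-2$, then $Y_i=O(1)$. Lemma~\ref{lem:mom} and Minkowski's inequality give
\[
\Big\|\sum_{i\le j}Y_i\Big\|_k\lesssim_k\sum_{i\le j}\frac{N(r)}{N(2^i)}\lesssim N(r).
\]
Fix $k=\lceil3/\beta\rceil$. By Markov's inequality and Eqs.~\eqref{eq:N} and \eqref{eq:R}, a fault (F2) has probability
\[
\lesssim\sum_{r=2^j\le R}\frac{R^2}{r^2}\Big(\frac{N(r)}{B}\Big)^k
\lesssim\Big(\frac{N(R)}{B}\Big)^k
\lesssim\Big(\frac{K^2}{C_0}\Big)^k.
\]

For (F3), condition on $\omega$ and use Eq.~\eqref{eq:count}. The probability is $\lesssim R^2(J+1)16^B/d\le R^2(J+1)16^{-B}$, which tends to zero as $B\to\infty$.
\end{proof}

\begin{lemma}\label{lem:res}
Up to a trivial cycle, the error left after Stage 1 is a sum over the bad centres $b$ of flows supported in $\Lambda_{2R}(b)$.
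\end{lemma}

\begin{proof}
We claim that if $\Lambda_{2^j}(v)$ contains no faulty vertex, then $v\in V_j$ if and only if $v\in V_j^*$. This is clear for $j=0$. Suppose $\Lambda_{2^{j+1}}(v)$ contains no faulty vertex. By induction $V_j$ and $V_j^*$ agree on $\Lambda_{2^j}(v)$, so the actual and ideal candidates through $v$ coincide. As (F3) fails, the neutral ones all contain the cluster of $v$. If $v\in V_{j+1}^*$, there are therefore none. If $v\in V_j^*\setminus V_{j+1}^*$, then as (F2) fails the cluster itself is the unique smallest one. This proves the claim, and shows that in the second case $v$ chooses its own cluster.

Now take a cluster that meets a block whose centre is not bad. It has diameter less than $R$, and no faulty vertex lies within distance $2R$ of it. All its vertices therefore send their charges to the same vertex. The error on the cluster and this correction differ by a cycle in a small box, which is trivial. Every other cluster lies entirely in blocks with bad centres, and its charges are moved a distance less than $R$.
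\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
We finish with the usual sparsity argument \cite{Gac,DRS,BH}. Let $D_0$ be the set of bad centres. Call $b\in D_k$ \emph{isolated} if no point of $D_k$ has distance from $b$ in $(\ell_k,10\ell_k]$. Its \emph{island} is then $D_k\cap\Lambda_{\ell_k}(b)$. Two islands are equal or disjoint. Let $D_{k+1}$ be $D_k$ with all islands removed.

We claim that before round $k$ the remaining error is, up to a trivial cycle, a sum over $b\in D_k$ of flows supported in $\Lambda_{\ell_k}(b)$. Lemma~\ref{lem:res} gives the case $k=0$. If $b$ is isolated, the flows of its island lie in $\Lambda_{2\ell_k}(b)$, and all other flows lie outside $\Lambda_{9\ell_k}(b)$. The defects of the island are therefore neutral. Round $k$ annihilates them together and separately from all others, leaving a trivial cycle. Any other correction in this round lies within $5\ell_k\le\ell_{k+1}$ of a point of $D_{k+1}$. This proves the claim. So the decoder succeeds if $D_m$ is empty, where $m$ is the number of rounds.

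Each point of $D_{k+1}$ has a partner in $D_k$ at a distance in $(\ell_k,10\ell_k]$. Iterating, a point of $D_k$ yields $2^k$ bad centres within $\sum_{i<k}10\ell_i<\ell_k/9$ of it. These are more than $7\ell_0/9>14R$ apart, so they are bad independently. The construction chooses $2^{k-1-i}$ partners at level $i$, each among $O(10^{4i})$ centres. It thus has at most $C_2^{2^k}$ outcomes, with $C_2$ absolute. Taking $\delta=1/(2C_2)$ in Lemma~\ref{lem:bad}, we get
\[
\bbP[D_m\ne\emptyset]\le L^2\,2^{-2^m}.
\]
Finally $2^m\gtrsim_BL^{\log_{100}2}$, and $\log_{100}2>\frac17$.
\end{proof}

\subsection{Upper bound}

Consider a charge attached by a single edge to one of two clusters, without our knowing which. About $\log_2d$ such charges hide the flow between the two clusters completely, as an open edge would. This is an enhancement of percolation in the spirit of \cite{AG}, although not a local one. We show that it shifts the critical point by at least a constant times $1/\ln d$.

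Let $L$ be even, and set
\begin{gather*}
\varepsilon=c_0/\ln d,\qquad q=\tfrac12-\varepsilon,\qquad t=32\varepsilon,\\
M=\lceil42\ln d\rceil,\qquad R=\lceil K\xi(q)\rceil,\qquad\rho=\eta R.
\end{gather*}
The constants $K,\eta,c_0$ are chosen below, independently of the previous subsection. By (P2), $tN(R)\lesssim K^2$. It is enough to treat this value of $q$. Indeed $q\ge p$ always, and a decoder for any larger $q$ can be used here by adding independent, known noise.

We give the decoder some side information, which can only help it. Colour the vertices even and odd as on a checkerboard, so that each edge has one even endpoint. A \emph{leaf} is an even vertex with exactly one open edge, and its \emph{parent} is the other end of that edge. Let $\omega^\circ$ be $\omega$ without the edges of the leaves. We reveal $\omega^\circ$ and the set of leaves. For each leaf $v$ we also reveal its charge $a_v$ and an unordered pair of its neighbours, consisting of its parent and one other chosen uniformly.

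Given $\omega^\circ$ and the set of leaves, each pair is uniform among the six possibilities, and a fair coin decides which member is the parent. The charges $a_v$ and the values of $x$ on $\omega^\circ$ are uniform. All these variables are independent.

The \emph{local clusters} of a block $Q$ are the clusters of $\omega^\circ$ restricted to the vertices within distance $R$ of $Q$. For two distinct local clusters $A,A'$, listed in a fixed order, their \emph{bundle} is the set of leaves in $Q$ whose revealed pair has one member in each. Different bundles are disjoint. Let $\sigma$ be the sum of $a_v$ over the leaves of the bundle whose parent is in $A'$, and let $\mu$ be the law of $\sigma$ given what has been revealed. Using fresh randomness, declare the bundle \emph{active} with probability $\min\mu/\mu(\sigma)$. We also reveal which bundles are active. Conditioned on being active, $\sigma$ is exactly uniform on $\bbZ_d$.

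Call $A,A'$ a \emph{strong pair} if at least $M$ leaves of $Q$ are adjacent to both.

\begin{lemma}\label{lem:act}
Given $\omega^\circ$ and the set of leaves, the bundle of a strong pair is inactive with probability at most $1/d$.
\end{lemma}

\begin{proof}
We use the standard collision bound for subset sums \cite{IN}. Suppose the bundle has $m$ leaves. Two distinct subsets of them have equal total charge with probability $1/d$, so $\bbE\|\mu-1/d\|_2^2\le2^{-m}$. The bundle is therefore inactive with probability
\[
\bbE[1-d\min\mu]\le d\,\bbE\|\mu-1/d\|_2\le d\,2^{-m/2}.
\]
Each leaf adjacent to both clusters joins the bundle independently with probability at least $\frac16$. Hence $\bbE\,2^{-m/2}\le(1-\frac16(1-2^{-1/2}))^M\le e^{-M/21}\le d^{-2}$.
\end{proof}

Two neighbours $u,u'$ of a leaf $v\in Q$ are \emph{linked} if they lie in the same local cluster of $Q$, or in two whose bundle is active. A \emph{free loop} is a closed walk made of edges of $\omega^\circ$ and of passages $u\to v\to u'$ through a leaf between linked neighbours. The side information determines the free loops.

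\begin{lemma}\label{lem:free}
If there are free loops with winding numbers $(1,0)$ and $(0,1)$, then $h(x)$ is uniform on $\bbZ_d^2$ given the syndrome and the side information.
\end{lemma}

\begin{proof}
Identify a walk with the unit flow along it. Let $H$ be the group generated by the trivial cycles and the flows supported on $\omega^\circ$. A passage between two vertices of one local cluster belongs to $H$, because a path in that cluster closes it into a trivial cycle. Likewise, two passages from $A'$ to $A$ through leaves of $Q$ differ by an element of $H$. Fix one such passage $g_i$ for each active bundle $i$.

Moving the parent of a leaf $v$ from $A$ to $A'$ adds $a_v$ times such a passage to $x$. Therefore
\[
x\equiv x'+\sum_i\sigma_ig_i\pmod H,
\]
where $x'$ depends only on the side information and on the coins of leaves outside the active bundles. Given the side information, the $\sigma_i$ are independent, uniform, and independent of $x'$. The restriction of $x$ to $\omega^\circ$ is uniform and independent of all coins. So the law of $x$ modulo trivial cycles is invariant under adding any element of $H$ or any $g_i$, and hence under adding any free loop. Adding the two given loops preserves $\partial x$ and generates all shifts of $h(x)$.
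\end{proof}

It remains to find free loops. As a device of the proof, mark each even vertex independently with probability $t$. Call an odd vertex \emph{large} if its cluster in $\omega^\circ$ reaches distance $\rho$ from it. Call a leaf \emph{sound} if its large neighbours are pairwise linked. Let $\omega^*$ be $\omega^\circ$ together with the edges from sound marked leaves to their large neighbours. Every closed walk in $\omega^*$ is a free loop.

\begin{lemma}\label{lem:circ}
For every $\delta>0$ one can choose $K$, then $\eta$, then $c_0$ and $d_0$, so that the following holds for $d\ge d_0$ and every vertex $z$. With probability at least $1-\delta$, the configuration $\omega^*$ has a circuit surrounding $z$ in the annulus $10R\le|v-z|\le13R$.
\end{lemma}

\begin{proof}
In this proof a circuit always means one surrounding $z$ in this annulus. Let $F$ be the set of all edges at marked leaves in the middle annulus $11R\le|v-z|\le12R$. Let $F_1\subset F$ consist of the edges whose odd endpoint is large. Put $\omega_0=\omega\setminus F$. It differs from $\omega^\circ$ only by dangling edges, which no circuit uses.

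\emph{Step 1: $\omega_0\cup F$ has a circuit, except with probability $\lesssim e^{-cK}$.}
Define the state of an even vertex as its set of open edges, replaced by the empty set if there is only one. The states are independent, and the existence of a circuit in the middle annulus is an increasing function of them. Opening all edges at marked leaves moves probability $4q(1-q)^3t\ge8\varepsilon$ from the empty state to the full state, as $\frac14\le q\le\frac12$. So every nonempty proper increasing set of states gains at least $8\varepsilon$. Raising $q$ to $1-q$ instead would add at most $4\cdot2\varepsilon$.

Replacing the states one vertex at a time, we see that a circuit in the middle annulus is at least as likely in $\omega_0\cup F$ as in percolation with parameter $1-q$. There it is absent only if a dual path crosses the middle annulus. The dual has parameter $q$, so (P3) gives the bound.

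\emph{Step 2: the probability that $\omega_0\cup F$ has a circuit and $\omega_0\cup F_1$ has none is $\lesssim_K\eta^\beta$.}
This follows the stability argument of \cite{GPS18}. Add the edges of $F\setminus F_1$ to $\omega_0\cup F_1$ one at a time. Let $vu$ be the first to create a circuit, where $v$ is a marked leaf and $u$ is not large. Just before it is added, the following event $G$ holds: $u$ and $v$ lie in distinct clusters of the box $\Lambda_R(v)$, and both clusters meet its boundary. They meet the boundary because the new circuit leaves the box. They are distinct because a path joining them in the box could replace $vu$, and a circuit would already exist.

Now delete, one at a time, the edges of $F$ at the marked leaves $v'\ne v$ in $\Lambda_{2\rho}(v)$. At the end $G$ fails: since $u$ is not large, its cluster either contains $v$ or stays in $\Lambda_{2\rho}(v)$. So some deletion, at a leaf $v'$, cuts $u$ or $v$ off from the boundary. After it, the endpoints of the deleted edge lie in distinct clusters, one containing $u$ or $v$ and the other meeting the boundary.

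Let $s$ be the power of two with $s\le|v-v'|<2s$. We have just shown that $\cW_{v'}(1,s/4)$ holds, and $G$ gives $\cW_v(1,s/4)$ and $\cW_v(4s,R)$. These three events and the marks of $v,v'$ are independent. Summing over $v,v'$ and using Lemma~\ref{lem:stab}, the probability is
\begin{align*}
&\lesssim_KtR^2\sum_{s=2^i\le2\rho}ts^2\,\pi(1,s)^2\,\pi(s,R)\\
&\lesssim tN(R)\cdot tN(\rho)\lesssim_K\eta^\beta.
\end{align*}

\emph{Step 3: all marked leaves in the middle annulus are sound, except with probability $\lesssim_\eta tM+1/d$.}
Only $O(1)$ blocks meet this annulus. For such a block $Q$, let $\nu$ count the local clusters containing a large vertex within distance one of $Q$. Cover these vertices by $O(\eta^{-2})$ fixed boxes of radius $\rho/4$. Each counted cluster joins one of the boxes to the boundary of its double, and different clusters do so disjointly. By (P3) and the van den Berg--Kesten inequality \cite{Gri}, the number of disjoint crossings for one box has a geometric tail. Hence $\bbE\nu^2\lesssim_\eta1$.

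Condition on $\omega^\circ$ and the set of leaves, and take two of the counted clusters. If they form a strong pair, their bundle is inactive with probability at most $1/d$, by Lemma~\ref{lem:act}. Otherwise fewer than $M$ leaves of $Q$ are adjacent to both, and one of these is marked with probability at most $tM$. An unsound marked leaf in $Q$ requires one of these events for some pair. A union bound proves Step 3.

Outside the three exceptional events, $\omega^\circ\cup F_1$ has a circuit and is contained in $\omega^*$. Since $tM\lesssim c_0$, the constants can be chosen in the stated order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Place points on a rectangular grid with spacings between $5R$ and $10R$. Call a point good if it has a circuit as in Lemma~\ref{lem:circ}. This depends only on the random variables within distance $20R$. The good points thus form a site percolation of density at least $1-\delta$, whose range of dependence is an absolute number of grid steps. Fix $\delta$ small. By the Peierls argument (or by \cite{LSS}), with probability tending to one as $L\to\infty$ there are closed grid paths of good points with winding numbers $(1,0)$ and $(0,1)$.

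The circuits of two adjacent good points enclose regions that overlap, and neither region contains the other. The circuits therefore share a vertex. Following them along the two grid paths gives free loops with the same winding numbers. Lemma~\ref{lem:free} now bounds the success probability by $d^{-2}+o(1)$.
\end{proof}

\subsection{Comparison with the hashing bound}

The hashing bound $p_H(d)$ is the solution below $\frac12$ of
\[
-p\ln\frac{p}{d-1}-(1-p)\ln(1-p)=\tfrac12\ln d.
\]
Expanding around $p=\frac12$ gives
\[
p_H(d)=\frac12-\frac{\ln2}{\ln d}+O\big((\ln d)^{-3}\big).
\]
Theorem~\ref{thm} therefore implies, as $d\to\infty$,
\begin{equation}
\frac{\pth(d)}{p_H(d)}=1+O\Big(\frac1{\ln d}\Big),\qquad
\frac{\frac12-\pth(d)}{\frac12-p_H(d)}\asymp1.
\end{equation}
Both statements also hold for the threshold of our decoder. The fraction $0.81$ of \cite{DP13} is thus replaced by one that tends to $1$, and the cost $d^7$ by $d^{5/8}$. We also obtain a coarse form of the growth with $d$ observed there: $\pth(d')>\pth(d)$ whenever $d\ge d_0$ and $d'>d^{C/c}$.

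The decoder also applies to faulty measurements, a case raised in \cite{DP13}. Suppose that $L$ rounds of measurement are each preceded by the noise above. In all rounds but the last, let each outcome be shifted by an independent error with the same law. Differences of consecutive syndromes are then the charges of a flow on a cubic lattice \cite{DKLP}.

Fix $q$ below the bond percolation threshold $p_c(\bbZ^3)\approx0.249$, and run the decoder with cubes in place of squares. Cluster diameters have exponential tails \cite{Gri}, so (F1) is rare for a large fixed $R$. A large fixed $B$ excludes (F2), and (F3) then has probability $O_R(1/d)$. Lemma~\ref{lem:res} and the sparsity argument do not use planarity. Hence the lower limit of the threshold as $d\to\infty$ is at least $p_c(\bbZ^3)$. For comparison, the clustering decoder of \cite{WAB} saturates near $0.042$ in its basic form.

\section{Conclusion}

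We have shown that the optimal threshold of the $\bbZ_d$ toric code is $\frac12-\Theta(1/\log d)$, and that an efficient RG decoder has a threshold of the same form. This accounts for the agreement with the hashing bound at large $d$, up to the constant in the leading correction.

The result is asymptotic. We have not computed $c$, $C$ or $d_0$, and we claim no improvement on the numerical thresholds at small $d$. It remains open whether $(\frac12-\pth(d))\ln d$ converges, and whether the limit is the hashing value $\ln2$. The corresponding rate with faulty measurements is also open.

\end{document}
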